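# High-rate batch codes from consecutive moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimakis, Gál, Rawat and Song constructed explicit multiset batch codes that serve $k$ requests from about $k^{3+\varepsilon}$ servers, at rate $1-k^{-\varepsilon/4}$, with deterministic decoding. We give a one-page, self-contained proof of their theorem. Our code stores the data together with its sums over the residue classes modulo several consecutive integers. The analysis is one congruence and a count of divisors. The same proof improves the rate to $1-k^{-\varepsilon/2+o(1)}$. It also gives explicit codes of redundancy at most $k^{3/2}n^{1/2+o(1)}$ for all $k\le n$, matching the random coding bound of Polyanskii and Vorobyev up to a factor $n^{o(1)}$.

## 1. The theorem and its known proofs

An $(n,N,k,m)$ *multiset batch code* [8] encodes $n$ symbols of a finite field into $N$ symbols, stored on $m$ servers. For any $k$ requests for data symbols, repetitions allowed, there must be $k$ disjoint groups of servers such that each request can be answered by reading at most one symbol from each server in its group. The *rate* is $n/N$. If every server holds one symbol, we speak of a *primitive $k$-batch code*, and call $N-n$ its *redundancy*.

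The *graph* of a systematic linear code joins each parity symbol to the data symbols that occur in it with nonzero coefficient.

The main result of Dimakis, Gál, Rawat and Song [4] consists of a criterion and the codes obtained from it.

> **(A)** [4, Theorem 1]. Suppose that the graph of a systematic linear code, after some parity vertices are deleted, has girth at least 8 and every data vertex has degree at least $k$. Then the code is a primitive $k$-batch code.
>
> **(B)** [4, Theorem 3]. Fix $\varepsilon>0$. For an infinite sequence of $k$ and all large $n$, there is an explicit $(n,N,k,m)$ multiset batch code with a deterministic decoder and
> $$m=(1+o(1))k^{3+\varepsilon},\qquad N=\lceil n/k^{3+\varepsilon}\rceil\, m,\qquad \text{rate}\ \ge 1-k^{-\varepsilon/4}.$$

Part (A) is a greedy argument. The difficulty lies in constructing the codes for (B). The following was known.

* **The original proof** imports Balbuena's girth-8 graphs, built from Latin squares [2]. It then splits vertices to raise the rate and checks the girth again. The authors also show that a girth-8 code of rate $1-k^{-\alpha}$ needs $\Omega(k^{3+2\alpha})$ servers, whereas (B) uses about $k^{3+4\alpha}$.

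* **Finite geometry.** Polyanskii and Vorobyev [12] take parities over cosets of Reed–Solomon subspaces of $\mathbb F_q^{2\ell+1}$. They obtain redundancy $\ell kq^{\ell+1}$ for $n=q^{2\ell+1}$ and $k\le q/\ell^2$. Their case $\ell=1$ is essentially Wenger's graph [13], and is the simplest earlier route to (B) that I know. It gives rate $1-O(k^{-\varepsilon/3})$. Further algebraic constructions, for special values of $\log k/\log n$, appear in [6, 10].

* **Random codes.** By sampling subsets of lines in an affine plane, [12] obtains redundancy $O(k^{3/2}\sqrt n\log n)$ for $k=o(n^{1/3}/\log n)$. The authors ask for explicit codes that reach this bound throughout the range.

* **Other bounds.** The array codes of Asi and Yaakobi [1] have redundancy $O(n^{2/3}k^{5/3})$, which is too large to give (B). Multiplicity codes and lifted codes [1, 7] use more algebra, and beat the bounds of this paper when $k$ is near or above $n^{1/3}$. Systematic linear codes need redundancy $\Omega(\sqrt{nk})$ [9].

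## 2. What is new

Let $D(n)$ be the largest number of positive divisors of any integer between $1$ and $n$.

**The code.** Put $T=5kD(n)$, and let $P$ consist of the $T$ smallest integers that are at least $\sqrt{nT}$. Store the data $x_0,\dots,x_{n-1}$ and the sums
$$y_{p,a}=\sum_{j\equiv a\ (\mathrm{mod}\ p)}x_j\qquad(p\in P,\ 0\le a<p).$$

**The decoder.** Serve the requests one at a time. To obtain $x_i$, read $y_{p,\,i\bmod p}$ and subtract its other terms, using the least $p\in P$ for which none of these symbols is already in use.

**Theorem 1.** *For all $1\le k\le n$, and over every finite field, this decoder serves any $k$ requests. The code is therefore a primitive $k$-batch code. Its redundancy is at most*
$$T^{3/2}\sqrt n+T^2\ \le\ k^{3/2}n^{1/2+o(1)}.$$

**Corollary 2.** *Fix $\varepsilon>0$ and $0<\alpha<\varepsilon/2$. For every sufficiently large $k$ and every $n\ge k^{3+2\varepsilon}$, there is an explicit $(n,N,k,m)$ multiset batch code with a deterministic decoder and*
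$$m=(1+o(1))k^{3+\varepsilon},\qquad N=\lceil n/k^{3+\varepsilon}\rceil\, m,\qquad \text{rate}\ \ge 1-k^{-\alpha}.$$

Taking $\alpha=\varepsilon/4$ gives (B).

**Why this is simpler.** The earlier explicit proofs first obtain a special object: a dense graph of high girth, or subspaces in general position over a field of growing order. That step disappears here. The moduli are consecutive integers, and need not be prime or coprime. We do not exclude short cycles either. Two reads can collide only through a factorization of one of two fixed integers, and integers have few factorizations.

The proof thus needs no auxiliary field, linear algebra, extremal graph or probability, and it works for every $n$. It also proves more than the case $\ell=1$ of [12]: the exponent $\varepsilon/3$ becomes $\varepsilon/2-o(1)$. To reach that exponent for every $\varepsilon$, [12] uses the random construction, with Chernoff bounds and a union bound over request patterns.

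**Credit.** The new contribution is the code and its analysis in Section 3.2. The greedy step is due to [4] for $L=1$ and to [12] for general $L$; see [5] for graph formulations. I only phrase it so that no case analysis is needed. The stacking step is the gadget lemma of [8]. Both are proved in full below. The code is a relative of the diagonal parities of [1], and counting configurations in integer grids by divisors is standard in incidence geometry (see, for example, [3]).

## 3. The proof

### 3.1 The greedy step

Call a path *short* if it has length 1 or 3.

**Lemma 3.** *Consider the graph of a systematic linear code, possibly with some parity vertices deleted. Suppose that any data vertex and any parity vertex are joined by at most $L$ short paths, and that every data vertex has degree greater than $(k-1)L$. Then any $k$ requests can be served greedily from disjoint sets of symbols.*

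*Proof.* A request $i$ can be served by any adjacent parity $y$: read $y$ and its neighbours other than $i$. Suppose that the earlier requests use the parities $y_1,\dots,y_h$, where $h\le k-1$. At most $(k-1)L$ short paths lead from $i$ to these vertices, so some edge $iy$ begins none of them. Then $y$ is not any $y_t$, and $y$ shares no neighbour $j\ne i$ with any $y_t$. So all the symbols needed to serve $i$ by $y$ are unused. ∎

**Proof of (A).** Two distinct short paths with the same ends would contain a cycle of length at most 6. Hence Lemma 3 applies with $L=1$. ∎

### 3.2 Proof of Theorem 1

Write $D=D(n)$. Every data vertex has degree $T=5kD$. By Lemma 3, the decoder succeeds if at most $5D$ short paths join a given data vertex $i$ to a given parity $y_{p',b}$. At most one of them has length 1.

Consider a path of length 3,
$$i,\quad y_{p,a},\quad j,\quad y_{p',b}.$$
Here $p\ne p'$, since $j$ lies in only one class modulo $p'$. Also $j=i+up$ for an integer $u$ with $0<|u|<n/p\le\sqrt{n/T}$. Put $c=u(p-p')$. Since $0<|p-p'|<T$, we have
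$$c\equiv up\equiv b-i \pmod{p'}\qquad\text{and}\qquad 0<|c|<\sqrt{nT}\le p'.$$
This leaves at most two possible values of $c$. Moreover $|c|<p\le|j-i|<n$, so $c$ has at most $2D$ divisors, counting both signs. The integer $c$ and its divisor $p-p'$ determine $p$ and $u$, and hence the path. So there are at most $4D+1\le5D$ short paths, as required.

Each of the $T$ moduli is less than $\sqrt{nT}+T$. Since $k\le n$, the redundancy is at most
$$T^{3/2}\sqrt n+T^2\le 50D^2k^{3/2}\sqrt n .$$

It remains to recall why $D(n)=n^{o(1)}$. Fix $\delta>0$. An integer at most $n$ with prime factorization $\prod\ell^{e_\ell}$ has $\prod(e_\ell+1)$ positive divisors. For primes $\ell\ge2^{1/\delta}$ we have $e_\ell+1\le2^{e_\ell}\le\ell^{\delta e_\ell}$. Each smaller prime contributes a factor at most $1+\log_2n$. Hence
$$D(n)\le n^\delta(1+\log_2n)^{2^{1/\delta}}. \qquad ∎$$

### 3.3 Proof of Corollary 2

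Apply Theorem 1 to $n_0=\lceil k^{3+\varepsilon}\rceil$ data symbols. The redundancy is at most $k^{3+\varepsilon/2+o(1)}$, so the length is
$$m=k^{3+\varepsilon}\bigl(1+o(k^{-\alpha})\bigr).$$

Pad the $n$ data symbols with zeros and cut them into $g=\lceil n/k^{3+\varepsilon}\rceil$ strings of length $n_0$. Encode each string, and let server $v$ hold the $v$-th symbol of every codeword. When assigning servers, treat a request for position $i$ of any string as a request for $i$. The groups are disjoint, and each server in a group returns its one symbol of the relevant codeword.

Since $n\ge k^{3+2\varepsilon}$, we have $g\le(1+k^{-\varepsilon})\,n/k^{3+\varepsilon}$. Thus $N=gm\le n(1+o(k^{-\alpha}))$, and the rate is at least $1-k^{-\alpha}$ for large $k$. ∎

This completes the proof of (A) and (B).

## Appendix: the secondary results of [4]

Nothing here is needed for (A) or (B). We account for fault tolerance and for the other four rows of Table 1 in [4].

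**Fault tolerance.** As in [4], over a large enough field we may append the parities of a systematic MDS code to a primitive batch code of redundancy $r$. If the total length is $N$, the MDS part alone gives distance at least $(N-n+1)-r$. For the primitive codes of Section 3.3, $r=o(n)$, so the distance is within $o(n)$ of the Singleton bound.

**Rows improved by Corollary 2.** At rate $1-k^{-\alpha}$, Theorem 5 of [4] uses about $k^{4+\alpha}$ servers for $0<\alpha\le1$. Theorem 7 of [4] uses superpolynomially many for any $\alpha>0$. Corollary 2 uses about $k^{3+2\alpha+\delta}$ for any fixed $\delta>0$. For large $k$ it therefore improves the server count of Theorem 5 when $\alpha<1$, and that of Theorem 7 for all $\alpha$.

**Three boundary cases.** There remain constant rate (Theorem 4), $\alpha=1/2$ (Theorem 6) and $\alpha=1$ (Theorem 5). These already have $m=O(k^{3+2\alpha})$, with $\alpha=0$ for constant rate, and our code matches them only up to a factor $k^{o(1)}$. The exact bounds follow from (A) and the classical graphs below, for which I claim no novelty. We give the primitive codes, which can be stacked as in Section 3.3.

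*Constant rate* [12, 13]. Let $c\ge2$ be an integer, $q$ a large prime power, and $k=\lfloor q/(c-1)\rfloor$. Index the data by $\mathbb F_q^3$. Take a parity for every line with direction $(1,t,t^2)$, for $k$ fixed values of $t$.

Two lines share at most one point, so there is no 4-cycle. A 6-cycle would make three distinct directions linearly dependent, contradicting the Vandermonde determinant. So (A) applies. The rate is $q/(q+k)\ge1-1/c$, and
$$m=q^3+kq^2\le \frac{c}{c-1}\,q^3\le c(c-1)^3k^3 .$$
The last step is an equality for $c=2$. For $c\ge3$ it follows from $q<(c-1)(k+1)$ and $(k+1)^3\le2k^3$, the latter valid for $k\ge4$.

*The cases $\alpha=1$ and $\alpha=1/2$* (Hermitian quadrangles [11]). Equip $\mathbb F_{q^2}^d$, where $d\in\{4,5\}$, with the form $\sum v_iw_i^q$. Call a subspace on which the form vanishes identically a *point* if it has dimension 1, and a *line* if it has dimension 2.

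Two points lie on at most one line, so the incidence graph has no 4-cycle. The points of a 6-cycle would span a 3-dimensional space $U\subseteq U^\perp$, but $\dim U^\perp=d-3\le2$. So the girth is at least 8.

Each line has $q^2+1$ points. The lines through a point $\langle v\rangle$ correspond to the points of $v^\perp/\langle v\rangle$. This is a nondegenerate Hermitian space of dimension $d-2$, so it has an orthonormal basis. The map $z\mapsto z^{q+1}$ is $(q+1)$-to-one from $\mathbb F_{q^2}^*$ onto $\mathbb F_q^*$. Solving $\sum z_i^{q+1}=0$ for the last coordinate therefore gives:

* $q+1$ points in dimension 2;
* $(q+1)+(q^2-q)(q+1)=q^3+1$ points in dimension 3;
* at most $(q+1)q^{2d-2}/(q^2-1)=(1+o(1))q^{2d-3}$ points in dimension $d$.

For $d=4$, take points as data, lines as parities, and $k=q$. Double counting shows that the rate is $(q^2+1)/(q^2+q+2)\ge1-1/k$, and that $m\le(1+o(1))k^5$.

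For $d=5$, take lines as data, points as parities, and $k=q^2$. The rate is $(q^3+1)/(q^3+q^2+2)\ge1-1/\sqrt k$, and $m\le(1+o(1))k^4$.
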